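# Local limit theorems and exact convergence rates for dual-pivot Quicksort with pivot sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nebel, Wild and Martínez found the leading term of the expected costs of Yaroslavskiy's Quicksort with pivot sampling. For every sampling rule and every Insertionsort threshold, we determine the distribution of these costs, including individual point probabilities, with normalized error $O(1/n)$. For Java's tertiles-of-five rule, the Kolmogorov distance to the limit law has exact order $(\ln n)/n$. For large samples, oscillating terms make convergence much slower. The proof also gives the exact Kolmogorov rate for classical Quicksort, which Fill and Janson left open, and the sharp error term in the local limit theorem of Bollobás, Fill and Riordan.

## 1. Introduction

### 1.1 Setting

We study the algorithm of [NWM] on a uniformly random permutation of $n$ keys. It has a sampling parameter $\mathbf t=(t_1,t_2,t_3)$, sample size $k=t_1+t_2+t_3+2$, and Insertionsort threshold $w\ge k-1$. Write $H_j$ for the harmonic numbers, and put
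$$m=n+1,\qquad \alpha_r=t_r+1,\qquad K=k+1,\qquad \mathcal H=\sum_r\frac{\alpha_r}{K}(H_K-H_{\alpha_r}).$$

In a partitioning step, let $I_1,I_2,I_3$ be the numbers of small, medium and large keys among the $n-k$ keys outside the sample. Let $G_1,G_2$ count the small and medium keys in the last $I_3$ of these $n-k$ positions. Let $\delta$ indicate that the first of those $I_3$ positions holds a large key, with $\delta=0$ if $I_3=0$. By [NWM, §5.2], the cost of the step has the form
$$T_m=p\cdot I+q_1G_1+q_2G_2+q_3\delta+q_0.\tag{1}$$

| cost | $p$ | $(q_1,q_2,q_3)$ |
|---|---|---|
| comparisons $\mathsf C$ | $(1,2,1)$ | $(2,1,3)$ |
| swaps $\mathsf S$ | $(1,0,0)$ | $(1,1,1)$ |
| scanned elements $\mathsf{SE}$ | $(2,1,1)$ | $(0,0,1)$ |
| Bytecodes $\mathsf{BC}$ | $(24,15,10)$ | $(10,11,q_3)$ |

In the first three rows $q_0=0$. Bytecodes have the form (1) because the execution count of every branch of the partitioning loop does. Their integers $q_0,q_3$ will not matter.

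Let $D\sim\operatorname{Dir}(\alpha)$, and define
$$Q(x)=q_1x_1+q_2x_2,\qquad g(x)=p\cdot x+x_3Q(x),\qquad a=\mathbb Eg(D),\qquad \kappa=a/\mathcal H,$$
$$\Psi(x)=\sum_r x_r\ln x_r,\qquad b=g+\kappa\Psi .$$
Then $\mathbb E\Psi(D)=-\mathcal H$ and $\mathbb Eb(D)=0$.

### 1.2 Previous results

The main theorem of [NWM] states that each expected cost is asymptotic to $\kappa\,n\ln n$. Wild [W] extended this analysis to multiway partitioning. The form of further terms of the *mean* follows from the Cauchy–Euler method [H, CHT].

The best distributional results we know of are the following.

- **Yaroslavskiy's algorithm without sampling.** Wild, Nebel and Neininger [WNN] obtained precise means, leading terms of variances, and limit laws, without rates.
- **Comparison-optimal multi-pivot Quicksort.** Holmgren et al. [HIKLN] obtained limit laws and, for two to four pivots, the Kolmogorov rate $O(n^{-1/2+\varepsilon})$.
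- **Classical Quicksort, rates.** Fill and Janson [FJ2] placed the Kolmogorov distance between $\Omega(1/n)$ and $O(n^{-1/2+\varepsilon})$. Neininger and Rüschendorf [NR] obtained the order $(\ln n)/n$ in the Zolotarev metric $\zeta_3$, which uses smooth test functions.
- **Classical Quicksort, point probabilities.** Bollobás, Fill and Riordan [BFR] proved a local limit theorem with error $O(n^{-19/18}\ln n)$.

### 1.3 Results

Put
$$P(z)=\sum_r\mathbb ED_r^z=\sum_r\prod_{j=\alpha_r}^{k}\frac{j}{j+z},\qquad \Lambda=\{\lambda: P(\lambda)=1,\ 0\le\Re\lambda<1\}.\tag{2}$$
Let $\mathcal G$ be the finite set of nonempty sums $\sum_i(\lambda_i-1)$, with $\lambda_i\in\Lambda$ and repetitions allowed, whose real part is at least $-1$. Throughout, $C$ and $\eta$ denote positive constants, with $\eta$ small. They may depend on $\mathbf t$ and $w$ and may change from line to line.

**Theorem 1.** Fix any $\mathbf t$ and $w$. Let $X_m$ be one of the four costs ($d=1$), or the vector $(\mathsf C,\mathsf S,\mathsf{SE})$ ($d=3$), on $m-1$ keys. As in [NWM], costs are those incurred in partitioning. Comparisons may also include those made in sorting samples and short subarrays. Put $\mu_m=\mathbb EX_m$ and $Y_m=(X_m-\mu_m)/m$.

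**(a)** We have
$$\mu_m=\kappa mH_m+cm+c_0+e(m)+O(m^{-\eta}).$$
Here $c$ is given explicitly in Section 3, and $e(m)$ is a finite linear combination of terms $m^\lambda\ln^jm$ with $\lambda\in\Lambda$.

**(b)** $Y_m$ converges in law to a variable $Y$ with a real-analytic Schwartz density $f$, and
$$\operatorname{Cov}Y_m\to\Sigma:=\frac{\mathbb E[b(D)b(D)^{\mathsf T}]}{1-P(2)}.$$

**(c)** There are finitely many Schwartz functions $f_{\gamma,j}$, $\gamma\in\mathcal G$, and matrices $W_m=O(\ln m)$ such that
$$f_m=f+\sum_{\gamma,j}m^\gamma(\ln m)^jf_{\gamma,j}+\frac1{2m}\sum_{i,l}(W_m)_{il}\,\partial_i\partial_lf\tag{3}$$
satisfies
$$\sup_{z\in\mathbb Z^d}\Big|m^d\,\mathbb P(X_m=z)-f_m\Big(\frac{z-\mu_m}m\Big)\Big|=O(1/m).\tag{4}$$
For $d=1$, also
$$\sup_x\Big|\mathbb P(Y_m\le x)-\int_{-\infty}^xf_m\Big|=O(1/m).\tag{5}$$
If $\Lambda=\emptyset$, the middle sum in (3) is empty and $W_m=m(\operatorname{Cov}Y_m-\Sigma)$.

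Part (a) contains the theorem of [NWM] and uses known methods. The main new statement is (c). No continuous approximation can improve the order of the error in (5), because (4) shows that $Y_m$ has atoms of order $1/m$.

For scalar costs, write $\sigma^2=\Sigma$ and $d_{\rm K}(m)=\sup_x|\mathbb P(Y_m\le x)-\mathbb P(Y\le x)|$.

**Theorem 2.** Suppose $\Lambda=\emptyset$, which holds whenever $k\le5$. For each scalar cost, the rational number $\beta$ in (17), which does not depend on $w$, satisfies
$$\operatorname{Var}X_m=\sigma^2m^2+\beta m\ln m+O(m).$$
Both (4) and (5) hold with $f_m=f+\frac{\beta\ln m}{2m}f''$. Hence
$$d_{\rm K}(m)=\frac{|\beta|\,\|f'\|_\infty}{2}\,\frac{\ln m}{m}+O(1/m),$$
and $d_{\rm K}(m)=\Theta(1/m)$ if $\beta=0$. For $\mathsf C,\mathsf S,\mathsf{SE}$ we have $\beta<0$, both without sampling and for $\mathbf t=(1,1,1)$.

**Theorem 3.** Let $Z_n$ be the number of comparisons of classical Quicksort. Let $f_{\rm Q}$ be the limit density of $(Z_n-\mathbb EZ_n)/n$. Uniformly in $x\in\mathbb R$,
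$$\mathbb P\Big(\frac{Z_n-\mathbb EZ_n}n\le x\Big)=\int_{-\infty}^xf_{\rm Q}-\frac{\ln n}{n}f_{\rm Q}'(x)+O(1/n).$$
Uniformly in integers $z$, with $x=(z-\mathbb EZ_n)/n$,
$$\mathbb P(Z_n=z)=\frac{f_{\rm Q}(x)}n-\frac{\ln n}{n^2}f_{\rm Q}''(x)+O(n^{-2}).$$

The oscillating terms in (3) cannot be omitted in general.

**Theorem 4.** Let $\varepsilon>0$. For all sufficiently large $t$, with $\mathbf t=(t,t,t)$ and any $w\ge k$, the distance $d_{\rm K}(m)$ is not $O(m^{-\varepsilon})$ for any of the partitioning costs $\mathsf C,\mathsf S,\mathsf{SE}$.

**Method.** We prove that the characteristic function of $X_m$ decays exponentially across a whole period. We then construct an approximate solution of its recursion and show that the recursion is stable.

The contraction argument goes back to Rösler [R]. Matching two moments to gain a third-order contraction is the idea of [NR]. Bootstrapping decay and interpolating derivatives follow [FJ1]. Smoothing by subproblems of intermediate size appears in [BFR], and Zacharovas [Z] proved exponential decay for the classical *limit* characteristic function. The second-derivative correction is suggested by Neininger's central limit theorem for the residual of the Quicksort martingale [N].

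## 2. A general recursion

Allow any number $s\ge2$ of positive integers $\alpha_r=t_r+1$ with sum $K=k+1$. For $m\ge K$ let $M=\alpha+I$, where $I$ is $\operatorname{Mult}(m-K,D)$ given $D$. Put $\bar M=M/m$. In the algorithm, the subproblems have $M_r-1$ keys. We have $\sum_rM_r=m$, $1\le M_r<m$, and
$$\mathbb P(M_r=j)=\binom{j-1}{\alpha_r-1}\binom{m-j-1}{K-\alpha_r-1}\Big/\binom{m-1}{k}\le \frac Cm .\tag{6}$$
Each $D_r$ has a bounded density, and given $M$ the vector $D$ is $\operatorname{Dir}(M)$. Moreover $P(1)=1$, $P'(1)=-\mathcal H$, and $|P(z)|<1$ whenever $\Re z\ge1$ and $z\ne1$.

We prove Theorem 1 for every sequence of $\mathbb R^d$-valued variables satisfying the following hypotheses.

**(H1)** For some $m_0\ge K$, the variables $X_1,\dots,X_{m_0}$ are bounded, and for $m>m_0$,
$$X_m\overset d=T_m+\sum_{r=1}^sX^{(r)}_{M_r}.\tag{7}$$
The $X^{(r)}$ are independent copies of the sequence, independent of $(T_m,M)$.

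**(H2)** $|T_m|\le Cm$ and $\mathbb ET_m=am+a_0$. Uniformly in $M$,
$$\mathbb E[T_m\mid M]=mg(\bar M)+O(1),\qquad \operatorname{Cov}(T_m\mid M)=O(m).$$
The components of $g$ are polynomials that are linearly independent on the simplex.

**(H3)** For all large $m$, $X_m\in\mathbb Z^d$, and the differences of points of its support generate $\mathbb Z^d$.

**Verification for Yaroslavskiy's algorithm.** Take $m_0=\max(w,k)+1$. Then (H1) is the recurrence of [NWM, §5.1]. Put $N=m-K\ge1$. Given $I$, the arrangement of small, medium and large keys is uniform. So $(G_1,G_2)$ is multivariate hypergeometric, with $\mathbb E[G_i\mid I]=I_iI_3/N$, and $\mathbb E[\delta\mid I]=I_3/N$. This gives (H2), with
$$a_0=-Ka-\mathbb E[D_3Q(D)]+q_3\alpha_3/K+q_0 .$$
Linear independence follows from the table, since $x_1,x_2,x_3,x_1x_3,x_2x_3$ are linearly independent on the simplex.

For (H3), condition on a value of $I$ with all $I_r\ge3$. Then $(G_1,G_2,\delta)$ is independent of the recursive costs. It takes each of the values $(1,1,0)$, $(2,1,0)$, $(1,2,0)$, $(1,1,1)$ with positive probability. The three rows $(q_1,q_2,q_3)$ for $\mathsf C,\mathsf S,\mathsf{SE}$ have determinant $1$, and for Bytecodes $\gcd(10,11)=1$.

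**Including the other comparisons.** Let $\omega_j=j(j+3)/4-H_j$ be the mean number of comparisons of Insertionsort on $j$ keys. In [NWM], the $r$th recursive call has $t_r$ presorted keys inside its sample range and skips their insertions.

For $m-1>w$, let $X_m$ count all comparisons of a call after its own sample has been sorted. Its law does not depend on the type of the call. For $m-1\le w$, put $X_m=\omega_{m-1}-\omega_k$.

Then (7) holds with an additional toll $\sum_rU_r$. If $M_r-1>w$, then $U_r$ is the cost of sorting the $r$th child's sample. Otherwise it is that child's Insertionsort cost minus $X_{M_r}$. In both cases $U_r$ is bounded and $\mathbb E[U_r\mid M]=\omega_k-\omega_{t_r}$. Given $M$, it is independent of the other terms, because the initial order within a sample is independent of the array obtained by sorting that sample. Thus (H1)–(H3) still hold.

Finally, the first sample adds an independent bounded integer variable. This changes (4) and (5) by $O(1/m)$, since $f_m$ and $\nabla f_m$ are uniformly bounded.

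## 3. The mean

For a sequence $(y_m)_{m\ge1}$, put $\tau_m=y_m-\sum_r\mathbb Ey_{M_r}$ for $m\ge K$, and $\tau_m=0$ for $m<K$.

**Lemma 5.**

(i) If $\tau_m=O(m)$, then
$$\frac{y_m}m=\frac1{\mathcal H}\sum_{j<m}\frac{\tau_j}{j(j+1)}+O(1).$$

(ii) If $\tau_m=0$ for large $m$, then $y_m=cm+e(m)+O(m^{-\eta})$, with $e$ as in Theorem 1 and
$$\mathcal Hc=\sum_{m\ge K}\frac{\tau_m}{m(m+1)}+\sum_r\frac{\alpha_r}K\sum_{j=\alpha_r}^k\frac{y_j}{j(j+1)}.\tag{8}$$

*Proof.* Use the generating function $y(z)=\sum y_mz^{m-1}$, and likewise $\tau(z)$. By (6),
$$\frac{(1-z)^k}{k!}(y-\tau)^{(k)}=\sum_r\frac{(1-z)^{t_r}}{t_r!}y^{(t_r)}.$$
Define $(\vartheta y)_m=m(y_{m+1}-y_m)$. On coefficients, $(1-z)\frac d{dz}$ acts as $\vartheta+1$, so $\frac{(1-z)^t}{t!}\frac{d^t}{dz^t}$ acts as $\binom{\vartheta+t}t$. Hence
$$\chi(\vartheta)y=\binom{\vartheta+k}k\tau,\qquad\text{where }\chi(z)=\binom{z+k}k(1-P(z)).$$
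The polynomial $\chi$ has degree $k$. Its roots with nonnegative real part are the simple root $1$ and the elements of $\Lambda$.

Let $S_\lambda\tau$ be the sequence $v$ with $v_1=0$ and $mv_{m+1}=(m+\lambda)v_m+\tau_m$. Then $(\vartheta-\lambda)S_\lambda$ is the identity. The partial fraction expansion of $1/(1-P)$ therefore gives a particular solution
$$y^*=\tau+\mathcal H^{-1}S_1\tau+\sum_{\Re\lambda<1}\sum_jc_{\lambda,j}S_\lambda^j\tau,\tag{9}$$
where $\lambda$ runs over roots of $\chi$. Directly, $(S_1\tau)_m=m\sum_{j<m}\tau_j/(j(j+1))$. If $\Re\lambda<1$, then $|1+\lambda/m|\le1+(1-\eta)/m$ for large $m$. By induction, $S_\lambda$ then preserves the bound $O(m)$.

The difference $y-y^*$ solves the homogeneous recurrence, which has order $k$. For large $m$, a basis of its solutions is
$$\partial_\lambda^j\frac{\Gamma(m+\lambda)}{\Gamma(m)}=m^\lambda\ln^jm+O(m^{\Re\lambda-1}\ln^jm),$$
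where $\lambda$ is a root of $\chi$ of multiplicity greater than $j$. For $\lambda=1$ this sequence is exactly $m$. This proves (i) and the expansion in (ii).

For (8), use
$$\frac1{m(m+1)\binom{m-1}k}=\frac1K\int_0^1z^{m-K}(1-z)^K\,dz.$$
Summing (6) under the integral gives
$$\sum_{m\ge K}\frac{\mathbb P(M_r=j)}{m(m+1)}=\frac{\alpha_r}{Kj(j+1)}\qquad(j\ge\alpha_r).$$
The sequence $y_m-cm=O(m^{1-\eta})$ has the same $\tau$ as $y$. Divide its recurrence by $m(m+1)$ and sum over $m\ge K$. The series converge absolutely, the terms with $j\ge K$ cancel, and (8) remains. ∎

Since $\mathbb E[D_r\ln D_r\mid M]=\bar M_r(H_{M_r}-H_m)$, we have
$$\sum_rM_rH_{M_r}-mH_m=m\,\mathbb E[\Psi(D)\mid M].\tag{10}$$
So $y_m=\mu_m-\kappa mH_m+a_0/(s-1)$ has $\tau_m=0$ for $m>m_0$. Lemma 5(ii) proves Theorem 1(a), with $c$ given by the finite sum (8). For example, for partitioning costs with $w\ge k$,
$$c=\frac{a_0}{\mathcal H(w+2)}-\kappa(H_{w+2}-H_K)-\frac\kappa{\mathcal H}\sum_r\frac{\alpha_r}K\sum_{j=\alpha_r}^k\frac{H_j}{j+1}.$$

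We take $e$ real-valued. Normalizing (7) gives
$$Y_m\overset d=b_m+\sum_r\bar M_rY^{(r)}_{M_r},\qquad b_m=b(\bar M)+e_m(\bar M)+\zeta_m,\tag{11}$$
where $e_m(x)=\big(\sum_re(mx_r)-e(m)\big)/m$. Here $\mathbb Eb_m=0$ and $e_m(\bar M)=O(m^{-\eta})$. By (H2), $\zeta_m$ is uniformly bounded, and both $\mathbb E[\zeta_m\mid M]$ and $\mathbb E[|\zeta_m|^2\mid M]$ are $O(1/m)$.

## 4. Decay of characteristic functions

Attach independent copies $D^v$ of $D$ to the nodes $v$ of the infinite $s$-ary tree, as weights on their outgoing edges. Let $L_v$ be the product of the weights on the path to $v$, and set $Y=\sum_vL_vb(D^v)$.

Given the earlier generations, the terms of generation $j$ are independent, centered and bounded by $CL_v$. By Hoeffding's inequality, their sum has $2l$th moment at most
$$C_l\,\mathbb E\Big(\sum_{|v|=j}L_v^2\Big)^l\le C_lP(2)^j.$$
So $Y$ exists, is centered, has all moments, and has covariance $\Sigma$. Its characteristic function $\varphi$ satisfies
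$$\varphi(u)=\mathbb EF(D,u),\qquad F(x,u):=e^{iu\cdot b(x)}\prod_r\varphi(x_ru).\tag{12}$$
Let $\varphi_m$ be the characteristic function of $Y_m$.

**Lemma 6.** $\varphi_m\to\varphi$ locally uniformly, and $|\varphi(u)|<1$ for $u\ne0$.

*Proof.* Take independent copies $Y^{(r)}$ of $Y$. The centered variables $b_m+\sum\bar M_rY^{(r)}$ and $b(D)+\sum D_rY^{(r)}$ have $L^2$-distance $o(1)$. Their characteristic functions therefore differ by $o(1)|u|^2$, uniformly in $u$. Thus the finite numbers $\epsilon_m=\sup_u|\varphi_m(u)-\varphi(u)|/|u|^2$ satisfy
$$\epsilon_m\le\sum_r\mathbb E[\bar M_r^2\epsilon_{M_r}]+o(1).$$
Since $\sum\mathbb E\bar M_r^2\to P(2)<1$, they are bounded. Since $M_r\to\infty$ in probability, $\limsup\epsilon_m\le P(2)\limsup\epsilon_m$. Hence $\epsilon_m\to0$.

Suppose $|\varphi(u)|=1$. By (12), $|\varphi(vu)|=1$ for almost all $v\in(0,1)$, so $u\cdot Y$ is constant. Hence $u\cdot b$ vanishes on the simplex. As $\Psi$ is not a polynomial there, $u\cdot\kappa=0$ and $u\cdot g\equiv0$. By (H2), $u=0$. ∎

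**Lemma 7.** $|\varphi_m(u)|\le Ce^{-\eta|u|}$ for all $m$ and all $u\in[-\pi m,\pi m]^d$.

*Proof.* Fix $\theta\in[-\pi,\pi]^d\setminus\{0\}$ and put $\psi_j=|\mathbb Ee^{i\theta\cdot X_j}|$. By (7), $\psi_m\le\mathbb E\prod_r\psi_{M_r}$ for $m>m_0$.

*Claim.* For each $\varrho<1$ there is $\varepsilon>0$ with the following property. If $L\ge m_0$ is an integer and $\psi_j\le\varrho$ for $L\le j\le6L$, then $\psi_m\le e^{-\varepsilon m/L}$ for all $m\ge L$.

Put $v_j=e^{\varepsilon j/L}\psi_j$, and require $\varrho e^{(s+5)\varepsilon}<1$. Then $v_j\le e^\varepsilon$ for $j<L$, and $v_j\le\varrho e^{6\varepsilon}<1$ for $L\le j\le6L$.

Let $m>6L$ and assume $v_j\le1$ for $L\le j<m$. Let $E_0$ be the event that some $M_r<L$. Let $E_1$ be the event that some $M_r\in[L,2L]$.

For $j<L$, replace $j$ by $j+L$ in (6). The first binomial coefficient does not decrease. Each linear factor of the second keeps at least half its value. So $\mathbb P(M_r=j+L)\ge2^{-K}\mathbb P(M_r=j)$, and hence $\mathbb P(E_0)\le s2^K\mathbb P(E_1)$. Since $\sum M_r=m$,
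$$v_m\le\mathbb E\prod_rv_{M_r}\le1+(e^{s\varepsilon}-1)\mathbb P(E_0)-(1-\varrho e^{(s+5)\varepsilon})\mathbb P(E_1).$$
This is at most $1$ if $\varepsilon$ is small in terms of $\varrho,s,K$ alone. The claim follows.

For $|\theta|\le\theta_0$, with $\theta_0$ small, take $L=\lceil1/|\theta|\rceil$. Then $1\le|j\theta|\le12$ for $L\le j\le6L$, and $\psi_j=|\varphi_j(j\theta)|$. Lemma 6 supplies one $\varrho<1$ for all such $\theta$.

For $|\theta|\ge\theta_0$, take a fixed large $L$. Now (H3) and compactness supply $\varrho$.

In both cases $L\le C/|\theta|$ and $\psi_m\le e^{\varepsilon}e^{-\varepsilon m/L}$ for all $m$. Put $\theta=u/m$. ∎

Letting $m\to\infty$ gives $|\varphi(u)|\le Ce^{-\eta|u|}$, so $Y$ has a real-analytic density $f$.

We will use the following interpolation fact twice. *A rapidly decreasing smooth function whose derivatives all have polynomial growth is a Schwartz function.* Indeed,
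$$|\nabla h(u)|\le C\big(\varepsilon^{-1}\sup|h|+\varepsilon\sup|\nabla^2h|\big),$$
with suprema over the $\varepsilon$-ball about $u$. Take $\varepsilon=(1+|u|)^{-B}$ with $B$ large, and iterate. Since $Y$ has all moments, $\varphi$ and $f$ are Schwartz functions.

## 5. An approximate solution

Let $\mathcal S$ be the Schwartz space on $\mathbb R^d$, and let $\mathcal S_j$ consist of its elements that are $O(|u|^j)$ at $0$. The notation $O_{\mathcal S}(\varepsilon_m)$ means that every Schwartz seminorm is $O(\varepsilon_m)$. The *residual* of a sequence of functions $A=(A_m)$ is
$$R_m[A](u)=A_m(u)-\mathbb E\Big[e^{iu\cdot b_m}\prod_rA_{M_r}(\bar M_ru)\Big]\qquad(m>m_0).$$
By (11), the sequence $(\varphi_m)$ has residual zero.

### 5.1 Preliminary estimates

Put $\ell(x)=1+\sum_r|\ln x_r|$.

**Lemma 8.** Let $\Phi$ be a $C^1$ function on $(0,1]^s$. The following bounds are uniform in $\Phi$.

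(i) If $|\Phi|\le1$ and $|\partial_r\Phi|\le\ell$, then $\mathbb E\Phi(\bar M)-\mathbb E\Phi(D)=O(1/m)$.

(ii) If $|\Phi|\le\ell^B$ and $|\partial_r\Phi|\le\ell^B/x_r$, the difference is $O(m^{-1}\ln^{B+1}m)$.

*Proof.* The vector $D$ consists of the spacings between selected order statistics of $k$ independent uniform variables $V_i$ on $(0,1)$. The vector $M$ has the law of the corresponding spacings in $[0,m]$ of a uniform $k$-subset of $\{1,\dots,m-1\}$. For this proof only, couple them by using the subset $\{\lceil(m-1)V_i\rceil\}$, resampling it if there is a repetition.

Outside an event of probability $O(1/m)$, we have $|\bar M_r-D_r|\le2/m$ and $D_r\ge4/m$ for all $r$. There apply the mean value theorem. For (i), use $\mathbb E\ell(D)<\infty$. For (ii), use $\ell=O(\ln m)$ and $\mathbb E[D_r^{-1};D_r\ge4/m]=O(\ln m)$.

The exceptional event contributes $O(1/m)$ in (i). It contributes $O(m^{-1}\ln^Bm)$ in (ii), because $\ell(\bar M)=O(\ln m)$ and $\ell(D)$ has an exponential tail. ∎

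For $x=D$ or $x=\bar M$, and every $B\ge0$,
$$\mathbb E\Big[(1+x_r|u|)^{-B}\prod_{l\ne r}(1+x_l|u|)^{-B-2}\Big]\le C(1+|u|)^{-B-1}.\tag{13}$$
Indeed, the integrand is at most $(1+|u|)^{-B}(1+(1-x_r)|u|)^{-2}$. By the bounded density of $D_r$, or by (6), the last factor has mean at most $C\int_0^1(1+v|u|)^{-2}dv=C/(1+|u|)$.

Define the linearized operator
$$\mathcal L_\gamma h(u)=\sum_r\mathbb E\Big[D_r^\gamma\,h(D_ru)\,e^{iu\cdot b(D)}\prod_{l\ne r}\varphi(D_lu)\Big].$$

**Lemma 9.** Let $\Re\gamma\ge-1$. For every $\rho\in\mathcal S_3$, the equation $h-\mathcal L_\gamma h=\rho$ has a solution $h\in\mathcal S_3$. If $\gamma\ne-1$, the same holds with $\mathcal S_2$ in place of $\mathcal S_3$.

*Proof.* Put $\Omega_j(u)=|u|^{\max(3-j,0)}+|u|^3$ and $\|h\|_j=\max_{|\nu|=j}\sup_u|\partial^\nu h|/\Omega_j$. For $0<x\le1$ we have $x^j\Omega_j(xu)\le x^3\Omega_j(u)$. Also $\Omega_i\le2\Omega_j$ for $i\le j$.

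In $\mathcal L_\gamma$, the factor multiplying $D_r^\gamma h(D_ru)$ has modulus at most $1$ and bounded derivatives. Leibniz's rule and $|D_r^\gamma|\le D_r^{-1}$ give
$$\|\mathcal L_\gamma h\|_j\le P(2)\|h\|_j+C_j\sum_{i<j}\|h\|_i .$$
For $\rho\in\mathcal S_3$ it follows that $\|\mathcal L_\gamma^l\rho\|_j=O(l^jP(2)^l)$. So $h=\sum_{l\ge0}\mathcal L_\gamma^l\rho$ is a smooth solution. It satisfies $|h(u)|\le C|u|^3$, and its derivatives have polynomial growth.

Suppose $|h(u)|\le C|u|^3(1+|u|)^{-B}$. Then $h=\rho+\mathcal L_\gamma h$ and (13) give the same bound with $B+1$. Hence $h$ decreases rapidly, and $h\in\mathcal S_3$ by interpolation.

For a quadratic form $\mathfrak q$,
$$\mathcal L_\gamma(\mathfrak q\varphi)(u)=\mathfrak q(u)\,\mathbb E\Big[F(D,u)\sum_rD_r^{\gamma+2}\Big]=P(\gamma+2)\mathfrak q(u)+O(|u|^3),\tag{14}$$
and this is a Schwartz function. If $\gamma\ne-1$, then $P(\gamma+2)\ne1$. A suitable $\mathfrak q\varphi$ therefore accounts for the quadratic part of any $\rho\in\mathcal S_2$, which reduces the problem to the first case. ∎

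### 5.2 The oscillating terms

A *trial sequence* is a finite sum
$$A_m=\varphi+\sum m^\gamma(\ln m)^jh_{\gamma,j},\qquad \gamma\in\mathcal G,\quad h_{\gamma,j}\in\mathcal S_2 .$$
Call $(\gamma,j)$ *significant* if $\gamma\in\mathcal G$ and $m^\gamma\ln^jm$ is not $O(1/m)$.

Distinct monomials $m^\gamma\ln^jm$ are asymptotically independent: a nontrivial finite linear combination is never of smaller order than its largest term. This holds because $\sum_ic_im^{\mathrm i\theta_i}$, with distinct real $\theta_i$, has logarithmic mean square $\sum|c_i|^2$.

**Lemma 10.** Some trial sequence $A^0$ has $R_m[A^0]=O_{\mathcal S}(1/m)$. If $\Lambda=\emptyset$, it is $A_m^0=\varphi$.

*Proof. Step 1: expanding the residual.* We show that every trial sequence satisfies
$$R_m[A]=\sum_{(\gamma,j)\text{ significant}}m^\gamma(\ln m)^j\rho_{\gamma,j}+O_{\mathcal S}(1/m),\qquad\rho_{\gamma,j}\in\mathcal S_2,\tag{15}$$
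with a finite sum.

Every point $x$ of the simplex has a coordinate at least $1/s$. The corresponding factor supplies rapid decay in $u$ in each product below. In particular, $\prod_rA_{M_r}(\bar M_ru)$ is bounded in $\mathcal S$, uniformly in $m$ and $M$.

By the bounds following (11), $\mathbb E[e^{iu\cdot\zeta_m}\mid M]-1$ and each of its derivatives are $O((1+|u|)^2/m)$. So dropping $\zeta_m$ costs $O_{\mathcal S}(1/m)$. At the same cost, replace $e^{iu\cdot e_m(\bar M)}$ by its Taylor polynomial of a sufficiently large fixed degree.

Now multiply out, using $(mx_r)^\gamma\ln^j(mx_r)=m^\gamma x_r^\gamma(\ln m+\ln x_r)^j$. We obtain $F(\bar M,u)$ plus finitely many terms $m^\gamma(\ln m)^j\Phi(\bar M,u)$. Each exponent $\gamma$ is a nonempty sum of numbers $\lambda-1$, so $\Re\gamma<0$. Each $\Phi(x,u)$ is a polynomial in $u$ times
$$e^{iu\cdot b(x)}\prod_rx_r^{z_r}(\ln x_r)^{j_r}h_r(x_ru).$$
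In each factor, either $h_r=\varphi$ and $\Re z_r\ge0$, or $h_r\in\mathcal S_2$ and $\Re z_r\ge-1$.

For $h\in\mathcal S_2$, the function $x^{-1}h(xu)$ and its $u$-derivatives are $O(1+|u|)$, uniformly in $0<x\le1$. Also $x\partial_x[h(xu)]=\tilde h(xu)$, where $\tilde h=u\cdot\nabla h\in\mathcal S_2$. It follows that every Schwartz seminorm of $\Phi(x,\cdot)$ and of $x_r\partial_{x_r}\Phi(x,\cdot)$ is $O(\ell(x)^B)$ for some $B$. The seminorms of $F$ and $\partial_{x_r}F$ are $O(1)$ and $O(\ell(x))$, respectively.

By Lemma 8, replacing $\bar M$ by $D$ in all these terms costs $O_{\mathcal S}(1/m)$. In case (ii) the factor $m^\gamma$ absorbs the logarithms. The leading term cancels by (12), which gives the expansion (15).

Finally, $A_m(0)=1$, $\nabla A_m(0)=0$ and $\mathbb Eb_m=0$. So $R_m[A]$ and its gradient vanish at $0$. Asymptotic independence gives $\rho_{\gamma,j}\in\mathcal S_2$.

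*Step 2: removing the coefficients.* Adding $m^\gamma(\ln m)^jh$ to $A_m$ changes $\rho_{\gamma,j}$ by $h-\mathcal L_\gamma h$. Every other change has either the same exponent and a lower power of $\ln m$, or an exponent with smaller real part.

Process $\mathcal G$ in order of decreasing real part. For each $\gamma$, process $j$ in decreasing order. If $\gamma\ne-1$, Lemma 9 removes $\rho_{\gamma,j}$.

If $\gamma=-1$, first add $m^{-1}(\ln m)^{j+1}\mathfrak q\varphi$. By (12) and (14), $\mathcal L_{-1}(\mathfrak q\varphi)=\mathfrak q\varphi$, so no term with index $(-1,j+1)$ appears. The coefficient $\rho_{-1,j}$ changes by
$$-(j+1)\,\mathfrak q(u)\,\mathbb E[\Psi(D)F(D,u)]=(j+1)\mathcal H\,\mathfrak q(u)+O(|u|^3).$$
Choose $\mathfrak q$ so that the new coefficient lies in $\mathcal S_3$, and then apply Lemma 9. The procedure ends after finitely many steps. ∎

### 5.3 Matching the covariance

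For every $m\ge1$ define
$$W_m=m\big(\operatorname{Cov}Y_m+\nabla^2A^0_m(0)\big),\qquad A_m(u)=A_m^0(u)-\frac{u^{\mathsf T}W_mu}{2m}\,\varphi(u).$$
Then $A_m$ and $\varphi_m$ have the same Taylor polynomial of degree two at $0$.

**Lemma 11.** $W_m=O(1+\ln m)$, and for every $B$,
$$|R_m[A](u)|\le C_B\,m^{-1}|u|^3(1+|u|)^{-B}.$$

*Proof.* Take the Hessian of $R_m[A^0]$ at $0$ and subtract that of the zero residual of $(\varphi_m)$. Terms containing a first derivative of $A^0_j$ or $\varphi_j$ vanish. After multiplication by $m^2$, Lemma 10 gives
$$mW_m-\sum_r\mathbb E[M_rW_{M_r}]=O(m).$$
By Lemma 5(i), $|W_m-W_j|\le C(1+\ln(m/j))$ for $j\le m$. This proves the first assertion. Since $x\ln x$ is bounded on $(0,1]$, it also gives
$$\sum_r\bar M_rW_{M_r}=W_m+O(1),\qquad\text{uniformly in }M.$$

The new term in the $r$th factor of the residual is
$$-\frac{\bar M_r}{2m}\,u^{\mathsf T}W_{M_r}u\;\varphi(\bar M_ru).$$
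Its coefficients are $O(m^{-1}\ln m)$. Every other correction to $F(\bar M,u)$ is $O(m^{-\eta})$, with derivatives of polynomial growth in $u$. So products containing a new term and any further correction contribute $O_{\mathcal S}(1/m)$. Therefore
$$R_m[A]-R_m[A^0]=-\frac{u^{\mathsf T}W_mu}{2m}\big(\varphi(u)-\mathbb EF(\bar M,u)\big)+O_{\mathcal S}(1/m).$$
By Lemmas 8(i) and 10, $R_m[A]=O_{\mathcal S}(1/m)$.

Since $A_j$ and $\varphi_j$ agree to second order at $0$ for every $j$, the residual $R_m[A]$ vanishes at $0$ together with its derivatives of orders one and two. Taylor's theorem gives the stated bound for $|u|\le1$. Rapid decay gives it for $|u|\ge1$. ∎

## 6. Stability and Fourier inversion

**Proposition 12.** For every $B$, all $m$, and all $u\in[-\pi m,\pi m]^d$,
$$|\varphi_m(u)-A_m(u)|\le C_B\,m^{-1}|u|^3(1+|u|)^{-B}.$$

*Proof.* Put $\Delta_m=\varphi_m-A_m$ and $A_j^*=\max(|\varphi_j|,|A_j|)$. For $m>m_0$, telescoping the difference of products gives
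$$|\Delta_m(u)|\le|R_m[A](u)|+\sum_r\mathbb E\Big[|\Delta_{M_r}(\bar M_ru)|\prod_{l\ne r}A^*_{M_l}(\bar M_lu)\Big].\tag{16}$$

The numbers $\epsilon_m=m\sup_{u\ne0}|\Delta_m(u)|/|u|^3$ are finite, and
$$|\Delta_{M_r}(\bar M_ru)|\le \epsilon_{M_r}\bar M_r^2|u|^3/m.$$
The numbers $\|A_j^*\|_\infty$ are bounded and tend to $1$, since $A_j\to\varphi$ uniformly. Bounded convergence, Lemma 11 and (16) now give
$$\epsilon_m\le C+(P(2)+o(1))\max_{j<m}\epsilon_j .$$
So $(\epsilon_m)$ is bounded. This is the case $B=0$.

Assume the assertion for some $B$. If $u\in[-\pi m,\pi m]^d$, then $\bar M_lu\in[-\pi M_l,\pi M_l]^d$ for every $l$. By Lemma 7 and the boundedness of $(A_j)$ in $\mathcal S$,
$$A^*_{M_l}(\bar M_lu)\le C(1+\bar M_l|u|)^{-B-2}.$$
Substituting into (16) and using (13) proves the assertion for $B+1$. The finitely many $m\le m_0$ are covered by enlarging the constant. ∎

**Proof of Theorem 1(b) and (c).** Section 4 proves (b), except for convergence of the covariance. That follows from $\operatorname{Cov}Y_m=-\nabla^2A_m(0)$ and $A_m\to\varphi$ in $\mathcal S$.

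Let $f_m$ be the inverse Fourier transform of $A_m$. It has the form (3). For large $m$ and $x=(z-\mu_m)/m$,
$$m^d\,\mathbb P(X_m=z)=(2\pi)^{-d}\int_{[-\pi m,\pi m]^d}e^{-iu\cdot x}\varphi_m(u)\,du .$$
By Proposition 12, replacing $\varphi_m$ by $A_m$ costs $O(1/m)$. So does extending the integral to $\mathbb R^d$. This proves (4).

Let $d=1$. The Fourier transform $\tilde A_m$ of $\Re f_m$ is $\frac12\big(A_m(u)+\overline{A_m(-u)}\big)$, and it also satisfies Proposition 12. The function $\Re f_m$ has integral $1$. Esseen's smoothing inequality [F, §XVI.3] gives
$$\sup_x\Big|\mathbb P(Y_m\le x)-\int_{-\infty}^x\Re f_m\Big|\le\frac1\pi\int_{-\pi m}^{\pi m}\frac{|\varphi_m-\tilde A_m|}{|u|}\,du+\frac{C\|f_m\|_\infty}m=O(1/m).$$
Also $\int_{\mathbb R}|A_m-\tilde A_m|\,|u|^{-1}du=O(1/m)$, so the primitive of $\Im f_m$ is $O(1/m)$. This proves (5). ∎

**Proof of Theorem 3.** Take $s=2$, $\alpha=(1,1)$, $T_m=m-2$ and $g=1$. Hypotheses (H1) and (H2) are immediate. For (H3), a subproblem with three keys occurs with positive probability, and it costs either two or three comparisons.

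Here $P(z)=2/(1+z)$, so $\Lambda=\emptyset$. The classical formula $\operatorname{Var}Z_n=\sigma^2n^2-2n\ln n+O(n)$, recalled in [FJ2, §1], gives $W_m=-2\ln m+O(1)$. Apply (4) and (5). Since the density is a Schwartz function, replacing $m$ by $n$ changes both by $O(1/n)$. ∎

## 7. Proof of Theorem 2

For a scalar cost of the form (1), define
$$g_1(x)=(K+1)x_3Q(x)-\alpha_3Q(x)+(q_3-Q(\alpha))x_3,$$
$$V(x)=x_3(1-x_3)\big(q_1^2x_1+q_2^2x_2-Q(x)^2\big),$$
$$\xi_r(x)=\partial_rg(x)-x_3Q(x)+\kappa\ln x_r,\qquad \Xi=\mathbb E\sum_rD_r\,\xi_r(D)^2 .$$
The constant in Theorem 2 is
$$\beta=\frac{\mathbb EV(D)+2\,\mathbb E[b(D)g_1(D)]-\Xi}{\mathcal H}.\tag{17}$$

**The variance.** Compare $\mathbb E[G_i\mid M]=(M_i-\alpha_i)(M_3-\alpha_3)/(m-K)$ with $m\mathbb E[D_iD_3\mid M]=M_iM_3/(m+1)$. This gives
$$\mathbb E[T_m\mid M]=m\,\mathbb E[g(D)\mid M]+g_1(\bar M)+\text{const}+O(1/m).$$
The variance formula for sampling without replacement gives $\operatorname{Var}(T_m\mid M)=mV(\bar M)+O(\sqrt m)$. Both formulas remain valid with the additional tolls $U_r$ of Section 2.

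Put $\hat b=\mathbb E[b(D)\mid M]$. Since $\Lambda=\emptyset$, Theorem 1(a) and (10) give
$$\mathbb E[X_m\mid M]-\mu_m=m\hat b+g_1(\bar M)+\text{const}+O\Big(\sum_rM_r^{-\eta}\Big).$$
We have $\mathbb E\hat b=0$, $\mathbb EM_r^{-\eta}=O(m^{-\eta})$ and $\mathbb E|\bar M-D|=O(m^{-1/2})$. By the law of total variance, $v_m=\operatorname{Var}X_m$ satisfies
$$v_m-\sum_r\mathbb Ev_{M_r}=m^2\mathbb E\hat b^2+m\,\mathbb E[V(D)+2b(D)g_1(D)]+O(m^{1-\eta}).\tag{18}$$

It remains to expand $\mathbb E\hat b^2=\mathbb Eb(D)^2-\mathbb E\operatorname{Var}(b(D)\mid M)$. Write $x=\bar M$. The inequality $0\le y\ln(y/y')-(y-y')\le(y-y')^2/y'$ shows that
$$b(D)=b(x)+\nabla b(x)\cdot(D-x)+O\Big(\sum_r(D_r-x_r)^2/x_r\Big).$$
Given $M$, the variable $D_r$ is $\operatorname{Beta}(M_r,m-M_r)$, whose fourth central moment is $O(x_r^2/m^2)$. So the remainder has conditional $L^2$-norm $O(1/m)$.

The difference $\xi_r-\partial_rb$ does not depend on $r$, and $\sum_rx_r\xi_r=b$. The Dirichlet covariance formula therefore gives
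$$\operatorname{Var}(b(D)\mid M)=\frac{\sum_rx_r\xi_r(x)^2-b(x)^2}{m+1}+O(m^{-3/2}).$$
Here the numerator is bounded. Using Lemma 8(ii), we obtain
$$m^2\mathbb E\hat b^2=m(m+1)\mathbb Eb(D)^2-m\Xi+O(m^{1/2}).$$

Finally, $\sum_r\mathbb E[M_r(M_r+1)]=P(2)m(m+1)$ and $\mathbb Eb(D)^2=(1-P(2))\sigma^2$. By (18), the sequence $v_m-\sigma^2m(m+1)$ has $\tau_m=\beta\mathcal Hm+O(m^{1-\eta})$. Lemma 5(i) proves the variance formula.

Thus $W_m=\beta\ln m+O(1)$, and the distributional statements follow from Theorem 1(c). The lower bound when $\beta=0$ comes from the atoms of order $1/m$.

**Values of $\beta$.** The Dirichlet moments $\mathbb ED^\nu$ of monomials are rational. Differentiating the Dirichlet integral gives
$$\mathbb E[D^\nu\ln D_r]=-(H_{K+|\nu|-1}-H_{\alpha_r+\nu_r-1})\,\mathbb ED^\nu,$$
$$\mathbb E[D_r\ln^2D_r]=\frac{\alpha_r}K\Big((H_K-H_{\alpha_r})^2+\sum_{j=\alpha_r+1}^Kj^{-2}\Big).$$
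These are all the integrals needed in (17), so $\beta$ is rational. Substitution gives the following values, with decimals rounded.

| $\mathbf t$ | cost | $\mathbb EV$ | $\mathbb E[bg_1]$ | $\Xi$ | $\beta$ |
|---|---|---|---|---|---|
| $(0,0,0)$ | $\mathsf C$ | $17/180$ | $-151/1800$ | $1283/1200$ | $-1371/1000$ |
| $(0,0,0)$ | $\mathsf S$ | $1/30$ | $-1/50$ | $77/300$ | $-79/250$ |
| $(0,0,0)$ | $\mathsf{SE}$ | $0$ | $-1/36$ | $86/75$ | $-541/375$ |
| $(1,1,1)$ | $\mathsf C$ | $0.1151$ | $-0.0410$ | $0.5928$ | $-0.589$ |
| $(1,1,1)$ | $\mathsf S$ | $0.0397$ | $-0.0092$ | $0.2189$ | $-0.208$ |
| $(1,1,1)$ | $\mathsf{SE}$ | $0$ | $-0.0159$ | $0.6977$ | $-0.768$ |

**Samples of size at most five.** Up to permutations of $\mathbf t$, the polynomials $k!\,\chi(z)/(z-1)$ are:

| $\mathbf t$ | polynomial |
|---|---|
| $(0,0,0)$ | $z+4$ |
| $(0,0,1)$ | $z^2+7z+12$ |
| $(0,0,2)$ | $z^3+11z^2+34z+48$ |
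| $(0,1,1)$ | $z^3+11z^2+46z+48$ |
| $(0,0,3)$ | $z^4+16z^3+81z^2+186z+240$ |
| $(0,1,2)$ | $z^4+16z^3+101z^2+266z+240$ |
| $(1,1,1)$ | $z^4+16z^3+101z^2+326z+240$ |

Write $1,a_1,a_2,\dots$ for the coefficients, which are all positive. The cubics satisfy $a_1a_2>a_3$, and the quartics satisfy $a_1a_2a_3>a_3^2+a_1^2a_4$. By the Routh–Hurwitz criterion, all roots have negative real part. Hence $\Lambda=\emptyset$. ∎

## 8. Proof of Theorem 4

**A root near the line $\Re z=1$.** As $t\to\infty$,
$$P(z)=3\prod_{j=t+1}^{3t+2}\frac j{j+z}\longrightarrow3^{1-z}$$
locally uniformly. On $\Re z\ge0$, the modulus $|P(z)|$ is strictly decreasing in both $\Re z$ and $|\Im z|$.

By Hurwitz's theorem, $\Lambda\ne\emptyset$ for large $t$. Moreover, its element $\lambda$ of least positive imaginary part is a simple root and tends to $1+2\pi i/\ln3$. By the monotonicity, $\lambda$ and $\bar\lambda$ are the only elements of $\Lambda$ with maximal real part.

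**This root occurs in the mean.** We have $\mu_m=\tau_m=0$ for $m<w+2$, and $\tau_m=am+a_0$ afterwards. So $\mu$ equals the sequence $y^*$ in (9), because both satisfy the same recurrence of order $k$ and start with $k$ zeros.

For $m\ge w+2$, the sequence $S_\lambda\tau$ equals $am/(1-\lambda)-a_0/\lambda$ plus a multiple of $\Gamma(m+\lambda)/\Gamma(m)$, and it vanishes at $m=w+2$. The multiple is nonzero, since $a>0$, $a_0$ is real, and $\lambda/(1-\lambda)$ is not real.

For large $m$, every other term of (9) is annihilated by a polynomial in $\vartheta$ that does not vanish at $\lambda$. Hence $e(m)$ contains $m^\lambda$ with a coefficient $c_\lambda\ne0$.

**It occurs in the distribution.** Suppose all $h_{\lambda-1,j}$ in $A^0$ vanish. By maximality of $\Re\lambda$, the exponent $\lambda-1$ is not a sum of two or more numbers $\lambda_i-1$. Step 1 of Lemma 10 then gives
$$\rho_{\lambda-1,0}(u)=-ic_\lambda u\,\mathbb E\Big[\Big(\sum_rD_r^\lambda-1\Big)F(D,u)\Big]=c_\lambda u^2\,\mathbb E\Big[b(D)\sum_rD_r^\lambda\Big]+O(|u|^3).$$
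This must vanish, since $R_m[A^0]=O_{\mathcal S}(1/m)$.

We show that the last expectation is nonzero for large $t$. It is a covariance, since $\mathbb Eb(D)=0$. By exchangeability, we may replace $b$ by its average $b^{\rm sym}$ over coordinate permutations. Put $Z=\sum_r(D_r-\frac13)^2$. Uniformly for large $t$, Taylor expansion gives
$$b^{\rm sym}(D)=\text{const}+\Big(\frac{3\kappa}2-\frac{q_1+q_2}6\Big)Z+O(Z^{3/2}),$$
$$\sum_rD_r^\lambda=\text{const}+\frac{\lambda(\lambda-1)3^{2-\lambda}}2Z+O(Z^{3/2}).$$
The vector $\sqrt K\,(D_r-\frac13)_r$ converges with all moments to a nondegenerate Gaussian on the plane $\sum x_r=0$. So $K^2\operatorname{Var}Z$ has a positive limit, while the remainders contribute $O(K^{-5/2})$ to the covariance.

For $\mathsf C,\mathsf S,\mathsf{SE}$, the number $\kappa\ln3$ tends to $\frac53,\frac59,\frac43$, and $q_1+q_2$ equals $3,2,0$. In each case both coefficients of $Z$ have nonzero limits. The covariance is therefore nonzero for large $t$, a contradiction.

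Thus some $f_{\lambda-1,j}$ is nonzero. Choose $x$ with $\int_{-\infty}^xf_{\lambda-1,j}\ne0$. By (5) and asymptotic independence,
$$\limsup_{m\to\infty}m^{1-\Re\lambda}\,d_{\rm K}(m)>0 .$$
For large $t$ we have $1-\Re\lambda<\varepsilon$, which proves the theorem. ∎
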